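\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\algA}{\mathbf A}
\newcommand{\algB}{\mathbf B}
\newcommand{\algC}{\mathbf C}
\newcommand{\V}{\mathcal V}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\qh}{q_{\mathrm{halt}}}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Next}{Next}

\title{Having definable principal congruences is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm can decide whether the variety generated by a given
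finite algebra has definable principal congruences. The problem is
$\Sigma_1$-complete, even for algebras of one fixed signature that have a
semilattice operation and generate $4$-permutable varieties. For the algebras
of this kind that do have definable principal congruences, the depth of the
polynomials needed to generate a principal congruence obeys no computable
bound.
\end{abstract}
\maketitle

\section{Introduction}

A variety has \emph{definable principal congruences} (DPC) if a single
first-order formula expresses, in each of its members, that $(c,d)$ lies in the
congruence generated by $(a,b)$. The notion was introduced by J.~Baldwin and
J.~Berman in 1975~\cite{baldwin-berman}. It became a standard tool for finite
basis problems after R.~McKenzie proved that a variety of finite signature with
DPC and a finite residual bound is finitely based~\cite{mckenzie-paraprimal}.
A finite algebra need not generate a variety with DPC~\cite{burris}, and the
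question of which ones do has been studied class by class. S.~Burris and
J.~Lawrence~\cite{burris-lawrence} and K.~Baker~\cite{baker-groups} answered it
for groups, and E.~Kiss~\cite{kiss} for algebras in congruence distributive
varieties.

We will show that there is no effective answer for finite algebras in general.
From a Turing machine $T$ we build a finite algebra whose variety has DPC if
and only if $T$ halts. To our knowledge, the decidability of DPC was open. Our
varieties are $4$-permutable and have a semilattice operation, so they are
congruence semidistributive. Undecidability thus appears already under Maltsev
conditions that are close to distributivity.

The closest earlier result is due to M.~Moore~\cite{moore}. He modified the
algebra with which McKenzie had shown residual bounds to be
uncomputable~\cite{mckenzie-residual}, and proved that it is undecidable
whether a finite algebra generates a variety with definable principal
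\emph{sub}congruences. This weaker property is due to Baker and
J.~Wang~\cite{baker-wang-dpsc}. A.~Nurakunov and
M.~Stronkowski~\cite{nurakunov-stronkowski} deduced from Moore's work that
having finitely determined syntactic congruences is undecidable.
By~\cite{cdfj}, the latter property amounts to having finite Maltsev depth.
These results do not settle the problem for DPC, since for a halting machine
they provide only the weaker properties. Our theorem covers DPC and both weaker
properties at once. It also shows that all three are undecidable for
$4$-permutable varieties.

In McKenzie's construction, halting bounds the size of the subdirectly
irreducible algebras. Such a bound does not give DPC: no nondistributive
variety of lattices has DPC~\cite{mckenzie-paraprimal}. We therefore use a
halting computation as a \emph{term}, which replaces a long polynomial by a
shorter one. We take the coordinatewise simulation of a machine by
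``staircase'' vectors from McKenzie~\cite{mckenzie-residual}. Turning a halting
computation into a term of large arity is also the idea behind M.~Mar\'oti's
work on partial near unanimity terms~\cite{maroti}. What we add is a way to
describe all principal congruences in the variety without analyzing the
machine.

The proof proceeds as follows. In Section~\ref{secAlgebra} we define the
algebra. In Section~\ref{secWires} we show that, whatever the machine does,
principal congruences are controlled by very simple polynomials, which we call
wires. Section~\ref{secShort} shows that a halting machine lets us bound the
length of wires. Section~\ref{secLong} shows that long wires are unavoidable
for as long as the machine keeps running. We put the two halves together in
Section~\ref{secFinale}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Vectors are functions, so $z(i)$ is the $i$-th
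coordinate of $z$.

\subsection{Algebras and varieties}
All our signatures are finite. We refer to~\cite{burris-sankappanavar} for
basic universal algebra. The variety $\V(\algA)$ generated by an algebra
$\algA$ consists of all algebras that satisfy the identities true in $\algA$.

An algebra is \emph{subdirectly irreducible} if some pair of distinct elements
lies in every congruence other than equality. Such a pair is called
\emph{critical}.

By J.~Hagemann and A.~Mitschke~\cite{hagemann-mitschke}, a variety is
(congruence) \emph{$4$-permutable} if and only if it has terms $p_1,p_2,p_3$
satisfying
\begin{equation}\label{eqHM}
\begin{aligned}
 x&=p_1(x,y,y), & p_1(x,x,y)&=p_2(x,y,y),\\
 p_2(x,x,y)&=p_3(x,y,y), & p_3(x,x,y)&=y.
\end{aligned}
\end{equation}

\subsection{Principal congruences}
A \emph{basic translation} of an algebra $\algB$ is a map $B\to B$ obtained
from a basic operation by fixing all arguments but one. The fixed arguments are
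its \emph{parameters}. A \emph{translation of depth $m$} is a composition of
$m$ basic translations; the identity map has depth $0$. An equivalence on $B$
is a congruence if and only if all basic translations preserve it.

We denote by $\Cg(a,b)$ the least congruence containing $(a,b)$, and by
$\Cg_m(a,b)$ the least equivalence containing $(t(a),t(b))$ for all
translations $t$ of depth at most $m$. Thus $\Cg(a,b)=\bigcup_m\Cg_m(a,b)$. In
other words, $(c,d)\in\Cg(a,b)$ exactly when $c$ and $d$ are joined by a chain
of \emph{links} of the form $\{t(a),t(b)\}$.

Fix the shape of such a chain, that is, everything except the values of the
parameters. Then the existence of a chain of this shape is expressed by an
existential positive formula in $c,d,a,b$. A finite disjunction of such
formulas is a \emph{congruence formula}.

\begin{defi}
Let $\V$ be a variety.
\begin{enumerate}
\item $\V$ has \emph{DPC} if there is a first-order formula $\pi$ such that
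 $(c,d)\in\Cg(a,b)\Leftrightarrow\pi(c,d,a,b)$ in all members of $\V$. By
 compactness, $\pi$ can then be taken to be a congruence formula.
\item $\V$ has \emph{definable principal subcongruences} if there are
 congruence formulas $\pi_1,\pi_2$ with the following property. For any
 $a\neq b$ in a member of $\V$ there are $c\neq d$ such that $\pi_1(c,d,a,b)$
 holds and $\pi_2(\cdot,\cdot,c,d)$ defines $\Cg(c,d)$.
\item The \emph{Maltsev depth} of $\V$ is the least $m$ such that
 $\Cg(a,b)=\Cg_m(a,b)$ holds throughout $\V$.
\item The \emph{critical depth} of $\V$ (see~\cite{baker-mcnulty-wang}) is the
 least $m$ such that, in every subdirectly irreducible member of $\V$, all
 critical pairs lie in $\Cg_m(a,b)$ whenever $a\neq b$.
\end{enumerate}
A depth is $\infty$ if no suitable $m$ exists.
\end{defi}

\begin{obs}\label{obsImplications}
DPC implies both definable principal subcongruences and finite Maltsev depth.
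Each of these two properties implies finite critical depth.
\end{obs}
\begin{proof}
A congruence formula mentions only translations of bounded depth, which gives
the first statement. The critical depth is clearly at most the Maltsev depth.
Finally, suppose that $\pi_1,\pi_2$ witness definable principal subcongruences
and use translations of depth at most $m$. Given $a\neq b$ in a subdirectly
irreducible algebra, take $c,d$ as in the definition. Then
$(c,d)\in\Cg_m(a,b)$, and all critical pairs lie in
$\Cg(c,d)=\Cg_m(c,d)\subseteq\Cg_{2m}(a,b)$.
\end{proof}

\subsection{Turing machines}
Our machines have one two-way infinite tape with the alphabet
$\Sigma=\{\square,0,1\}$, where $\square$ is the blank. A machine $T$ consists
of a finite set of states $Q$, two distinct states $q_0,\qh\in Q$, and a
transition function
\[
 \delta\colon (Q\setminus\{\qh\})\times\Sigma\to
 Q\times\{0,1\}\times\{\text{left},\text{right}\}.
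\]
Thus the head moves in each step and never writes a blank. A
\emph{configuration} is a triple $(q,h,\tau)$ consisting of a state, a head
position $h\in\mathbb Z$, and a tape $\tau\colon\mathbb Z\to\Sigma$. It is
\emph{initial} if $q=q_0$ and the tape is blank.

We say that $T$ \emph{halts} if it reaches $\qh$ from an initial configuration.
Halting is $\Sigma_1$-complete for these machines, since they can simulate any
binary machine by reading $\square$ as $0$. If $T$ halts, we let $N(T)$ be the
number of cells that the head visits, including the last one. Otherwise we let
$N(T)=\infty$. Note that $N(T)\geq2$.

We can now state our main result.

\begin{thm}\label{thmMain}
From a machine $T$ one can compute an algebra $\algA_T$ with $9|Q|+8$ elements,
in a signature independent of $T$, such that $\V_T=\V(\algA_T)$ is
$4$-permutable, has a semilattice operation, and satisfies the following.
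\begin{enumerate}
\item If $T$ halts, then $\V_T$ has DPC. Its Maltsev depth and its critical
 depth both lie between $N(T)-1$ and $N(T)+2$.
\item If $T$ does not halt, then $\V_T$ has infinite critical depth, and hence
 does not have DPC. Moreover, the class of its subdirectly irreducible members
 is not closed under ultraproducts.
\end{enumerate}
\end{thm}

\section{Building an algebra from a machine}\label{secAlgebra}

Fix a machine $T$. The universe $A$ of $\algA=\algA_T$ is the disjoint union of
\begin{itemize}
\item one element $\bot$,
\item the set $\Lambda=\{\sL,\sH,\sR\}$ of \emph{letters},
\item the set $X=\{\circ,\bullet\}\times\{0,1\}$ of \emph{signals}, and
\item the set $Q\times\Lambda\times\Sigma$ of \emph{machine symbols}.
\end{itemize}
The first component of a signal is its \emph{phase}, which is either
\emph{early} ($\circ$) or \emph{late} ($\bullet$). The second component is its
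\emph{bit}.

The unary operation $E$ sets the bit of a signal to $0$ and fixes all other
elements. We write $x\sim y$ for $E(x)=E(y)$. On $A$, the equivalence $\sim$
has two classes of size two, one for each phase. All other classes, including
that of $\bot$, are singletons.

Each of the remaining operations takes the value $\bot$ in every case that we
do not list. The first three are
\begin{align*}
 G(x,y,z)&=z\quad\text{if }x\sim y,\\
 x\wedge y&=\begin{cases}x&\text{if }x=y,\\
   E(x)&\text{if }x\neq y\text{ and }x\sim y,\end{cases}\\
 D(x,y,z)&=\begin{cases}z&\text{if }x=y\sim z,\\
   x&\text{if }x\neq y\text{ and }x\sim y\sim z.\end{cases}
\end{align*}
So $D$ is the ternary discriminator on each $\sim$-class. The \emph{guard} $G$
is a version, relative to $\sim$, of the terms that give equationally definable
principal congruences~\cite{blok-pigozzi}.

The operation $S$ lets a signal read a letter. For $\beta\in\{0,1\}$ we put
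\[
 S((\circ,\beta),\sL)=(\circ,\beta),\qquad
 S((\circ,\beta),\sH)=(\bullet,\beta),\qquad
 S((\bullet,\beta),\sR)=(\bullet,\beta).
\]

The last five operations simulate $T$. Let
\[
 \Next=\{(\sL,\sL),(\sL,\sH),(\sH,\sR),(\sR,\sR)\}.
\]
For $p\in\Lambda$ and $\rho\in\Sigma$ we define
\[
 \In(p)=(q_0,p,\square),\qquad
 \Out((\qh,p,\rho))=\begin{cases}p&\text{if }\rho=\square,\\
 \sH&\text{if }\rho\neq\square.\end{cases}
\]
For each $\sigma\in\Sigma$ there is a binary operation $M_\sigma$. Suppose that
$q\neq\qh$ and that $\delta(q,\sigma)$ tells the machine to enter $q'$ and
write $\sigma'$. Then we put
\[
 M_\sigma((q,p,\rho),p')=(q',p',\rho')
\]
whenever both of the following conditions hold:
\begin{itemize}
\item $(p,p')\in\Next$ if $\delta(q,\sigma)$ moves right, and $(p',p)\in\Next$
 if it moves left;
\item either $p=\sH$, $\rho=\sigma$ and $\rho'=\sigma'$, or else $p\neq\sH$ and
 $\rho'=\rho$.
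\end{itemize}
This completes the definition of
$\algA=(A;E,G,\wedge,D,S,\In,\Out,M_\square,M_0,M_1)$.

\begin{obs}\label{obsMaltsev}
The operation $\wedge$ is a semilattice operation, and $\V_T$ is
$4$-permutable.
\end{obs}
\begin{proof}
Order $A$ so that $\bot$ is the least element and the only other strict
comparisons are $(\circ,0)<(\circ,1)$ and $(\bullet,0)<(\bullet,1)$. Then
$\wedge$ is the meet.

Now let $p_1(x,y,z)=G(y,z,x)$, $p_2=D$ and $p_3=G$. The first and last
identities in~\eqref{eqHM} hold because $G(y,y,x)=x$. If $x\not\sim y$, all
sides of the other two identities equal $\bot$. If $x\sim y$, then
$G(x,y,x)=x=D(x,y,y)$ and $D(x,x,y)=y=G(x,y,y)$.
\end{proof}

Inspecting the operations shows that $E$ is an endomorphism of $\algA$. This
fact is expressed by identities. Hence $x\sim y\Leftrightarrow E(x)=E(y)$
defines a congruence $\sim$ on every member of $\V_T$.

We call a basic translation \emph{live} if it has the form $S(\cdot,y)$ or
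$G(u,v,\cdot)$, or if it comes from $\wedge$ or $D$. All other basic
translations are \emph{dead}. The next observation is immediate from the
definitions; its first part is again expressed by identities of $\algA$.

\begin{obs}\label{obsDead}
In every member of $\V_T$, a dead translation $f$ satisfies $f(x)=f(E(x))$, so
it is constant on each $\sim$-class. Every live translation of $\algA$ maps
$\bot$ to $\bot$.
\end{obs}

It remains to say how $\algA$ simulates $T$. Let $J\subseteq\mathbb Z$ be an
interval. For $j\in J$, define the \emph{staircase vector} $y_j\in\Lambda^J$ by
\[
 y_j(i)=\begin{cases}\sL&\text{if }j<i,\\ \sH&\text{if }j=i,\\
 \sR&\text{if }j>i.\end{cases}
\]
The \emph{code} of a configuration $C=(q,h,\tau)$ with $h\in J$ is the vector
$\langle C\rangle\in A^J$ given by $\langle C\rangle(i)=(q,y_h(i),\tau(i))$. We
call a vector \emph{full} if none of its coordinates is $\bot$.

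\begin{lem}\label{lemSimulation}
Let $h,j\in J$, let $\sigma\in\Sigma$, and let $C=(q,h,\tau)$ be a
configuration.
\begin{enumerate}
\item The vector $\In(y_h)$ is the code of the initial configuration with the
 head at $h$.
\item The vector $M_\sigma(\langle C\rangle,y_j)$ is full if and only if
 $q\neq\qh$, $\sigma=\tau(h)$, and the configuration $C'$ that follows $C$ has
 its head at $j$. In this case the vector equals $\langle C'\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
The first part is the definition of $\In$. For the second, we claim that for
$k,k'\in J$ we have $(y_k(i),y_{k'}(i))\in\Next$ for all $i\in J$ if and only
if $k'=k+1$. The ``if'' direction is clear. Conversely, the coordinate $i=k$
forces $y_{k'}(k)=\sR$, so $k'>k$. If $k'>k+1$, then the coordinate
$i=k+1\in J$ gives the pair $(\sL,\sR)\notin\Next$. This proves the claim.

Now let $q\neq\qh$, as otherwise the vector is constantly $\bot$. By the claim,
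the first condition in the definition of $M_\sigma$ holds in all coordinates
exactly when $j$ is the neighbor of $h$ prescribed by $\delta(q,\sigma)$. The
second condition demands $\tau(h)=\sigma$, rewrites the cell $h$, and leaves
the other cells alone.
\end{proof}

\section{Principal congruences run along wires}\label{secWires}

In this section we describe the principal congruences of an arbitrary
$\algB\in\V_T$. Since $\algB$ need not embed into a power of $\algA$, we can
transfer only identities from $\algA$ to $\algB$. The guard allows us to add
hypotheses to these identities, as long as they speak about $\sim$.

\begin{lem}\label{lemTransfer}
Let $u_i,v_i,s,t$ be terms. If the implication
\[
 u_1\sim v_1\ \&\ \cdots\ \&\ u_m\sim v_m\ \Rightarrow\ s=t
\]
holds in $\algA$, then it holds in all members of $\V_T$.
\end{lem}
\begin{proof}
Put $g(z)=G(u_1,v_1,G(u_2,v_2,\dots G(u_m,v_m,z)\dots))$. The identity
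$g(s)=g(t)$ holds in $\algA$: the two sides are $s$ and $t$ when all hypotheses
are true, and both are $\bot$ otherwise. The identities
$G(x,y,z)=G(E(x),E(y),z)$ and $G(x,x,z)=z$ also hold in $\algA$. Hence, in any
member of $\V_T$, the hypotheses give $s=g(s)=g(t)=t$.
\end{proof}

A conclusion of the form $s\sim t$ is also allowed in Lemma~\ref{lemTransfer},
because it abbreviates $E(s)=E(t)$.

\begin{defi}
A \emph{wire} of $\algB$ is a composition of zero or more basic translations of
the forms $S(\cdot,y)$ and $G(u,v,\cdot)$.
\end{defi}

A wire of $\algA$ maps an element $x\notin X$ to $x$ or to $\bot$. On a
$\sim$-class of signals, it either is constantly $\bot$, or preserves the bit
and maps the class onto a $\sim$-class. A wire is therefore determined on a
class by the class of its image, and this remains true in the whole variety.

\begin{lem}\label{lemUnique}
Let $W,W'$ be wires of $\algB$ and let $a\sim b$. If $W(a)\sim W'(a)$, then
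$W(a)=W'(a)$ and $W(b)=W'(b)$.
\end{lem}
\begin{proof}
Regard $a$, $b$ and all parameters of $W$ and $W'$ as variables. By
Lemma~\ref{lemTransfer}, it is enough to check the statement in $\algA$. If
$a\notin X$, then $a=b$, and the value $W(a)$ is alone in its class. If
$a\in X$, then either both wires are constantly $\bot$ on the class of $a$, or
both produce the same phase and preserve the bit.
\end{proof}

Next we show that any live translation can be accompanied by a wire.

\begin{lem}\label{lemPush}
Let $f$ be a live translation of $\algB$ and let $c\in B$. There is a wire
$\hat f$ such that, for all $e,e',z$ in the $\sim$-class of $c$, we have
$\hat f(e)\sim f(z)$ and
\begin{equation}\label{eqPush}
 D\bigl(\hat f(e),\hat f(e'),f(z)\bigr)
 =D\bigl(\hat f(e),\hat f(e'),f(D(e,e',z))\bigr).
\end{equation}
\end{lem}
\begin{proof}
If $f$ has the form $S(\cdot,y)$ or $G(u,v,\cdot)$, let $\hat f=f$. If $f$
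comes from $\wedge$ and has the parameter $u$, let $\hat f(x)=G(c,u,x)$. If $f$
comes from $D$ and has the parameters $u,v$, let $\hat f(x)=G(c,u,G(c,v,x))$.

By Lemma~\ref{lemTransfer}, we may assume that $\algB=\algA$. For each of the
three choices of $\hat f$, one of the following happens:
\begin{enumerate}
\item both $f$ and $\hat f$ are constantly $\bot$ on the class of $c$, or
\item $f$ and $\hat f$ map the class of $c$ into a common class, and $\hat f$
 is injective on the class of $c$.
\end{enumerate}
Either way, $\hat f(e)\sim f(z)$. If $e=e'$, then $D(e,e',z)=z$ and
\eqref{eqPush} is trivial. If $e\neq e'$, then $D(e,e',z)=e\sim c$. Both sides
of~\eqref{eqPush} are then $\bot$ in case~(1), and both are $\hat f(e)$ in
case~(2).
\end{proof}

We can now describe $\Cg(a,b)$ when $a\sim b$.

\begin{prop}\label{propInside}
Let $a\sim b$ in $\algB$. Then $(c,d)\in\Cg(a,b)$ if and only if either $c=d$,
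or there is a wire $W$ such that
\begin{equation}\label{eqTheta}
 c\sim d\sim W(a)\quad\text{and}\quad D(W(a),W(b),c)=D(W(a),W(b),d).
\end{equation}
\end{prop}
\begin{proof}
Let $\Theta$ be the relation described in the statement. By
Lemma~\ref{lemTransfer}, the algebra $\algB$ satisfies
\begin{equation}\label{eqDisc}
 x\sim z\ \Rightarrow\ D(x,x,z)=z\ \text{ and }\ D(x,z,x)=D(x,z,z).
\end{equation}

Assume that~\eqref{eqTheta} holds, and put $e=W(a)$ and $e'=W(b)$. Modulo
$\Cg(a,b)$ we have
\[
 c=D(e,e,c)\equiv D(e,e',c)=D(e,e',d)\equiv D(e,e,d)=d.
\]
Thus $\Theta\subseteq\Cg(a,b)$. The empty wire and~\eqref{eqDisc} give
$(a,b)\in\Theta$. It remains to show that $\Theta$ is a congruence.

Clearly $\Theta$ is reflexive and symmetric. Suppose that the wires $W$ and
$W'$ witness $(c,d)\in\Theta$ and $(d,d')\in\Theta$, respectively. Then
$W(a)\sim d\sim W'(a)$, so by Lemma~\ref{lemUnique} the two wires agree on $a$
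and on $b$. Hence $W$ witnesses $(c,d')\in\Theta$, and $\Theta$ is transitive.

Finally, let $W$ witness $(c,d)\in\Theta$ and let $f$ be a basic translation.
If $f$ is dead, then $f(c)=f(d)$ by Observation~\ref{obsDead}. If $f$ is live,
take $\hat f$ from Lemma~\ref{lemPush}. The elements $e=W(a)$, $e'=W(b)$, $c$
and $d$ lie in one $\sim$-class, so $f(c)\sim f(d)\sim\hat f(e)$. Since
$D(e,e',c)=D(e,e',d)$, the right side of~\eqref{eqPush} is the same for $z=c$
and for $z=d$. The left side is therefore the same as well. This says that the
wire $\hat f\circ W$ witnesses $(f(c),f(d))\in\Theta$.
\end{proof}

One more use of the guard removes the assumption $a\sim b$.

\begin{prop}\label{propOutside}
Let $a,b\in B$ be arbitrary and put $k(x)=G(a,b,x)$. Then $k(a)\sim k(b)$, and
\[
 (c,d)\in\Cg(a,b)\quad\Leftrightarrow\quad(k(c),k(d))\in\Cg(k(a),k(b)).
\]
\end{prop}
\begin{proof}
In $\algA$, the map $k$ is the identity if $a\sim b$, and is constantly $\bot$
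otherwise. So $\algA$ satisfies $k(a)\sim k(b)$, and also $k(f(k(x)))=k(f(x))$
for each basic translation $f$. These are identities in $a$, $b$, $x$ and the
parameters of $f$, so they hold in $\algB$.

Let $\Psi$ consist of the pairs $(c,d)$ that satisfy the right side of the
claimed equivalence. It is an equivalence relation containing $(a,b)$. If
$(c,d)\in\Psi$ and $f$ is a basic translation, then applying $k\circ f$ to
$(k(c),k(d))$ shows that $(f(c),f(d))\in\Psi$. Thus $\Psi$ is a congruence and
$\Cg(a,b)\subseteq\Psi$.

On the other hand, $x=G(a,a,x)$ is congruent to $k(x)$ modulo $\Cg(a,b)$ for
every $x$. Together with $\Cg(k(a),k(b))\subseteq\Cg(a,b)$, this gives
$\Psi\subseteq\Cg(a,b)$.
\end{proof}

The description given by the last two propositions fails to be first-order for
one reason only: the wire $W$ can be arbitrarily long.

\section{Halting machines shorten wires}\label{secShort}

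Throughout this section we assume that $T$ halts, and we write $N=N(T)$. We
first turn the computation of $T$ into a term.

\begin{lem}\label{lemTerm}
There is an $N$-ary term $u$ such that in $\algA$ we have
\[
 u(\sL,\dots,\sL)=\sL,\qquad u(\sR,\dots,\sR)=\sR,\qquad
 u(\underbrace{\sL,\dots,\sL}_{i-1},\sH,\underbrace{\sR,\dots,\sR}_{N-i})=\sH
\]
for all $i\in[N]$.
\end{lem}
\begin{proof}
The cells visited by $T$ form an interval. We choose the starting position so
that this interval is $[N]$. Let $h_0,\dots,h_\ell$ be the successive head
positions, and let $\sigma_1,\dots,\sigma_\ell$ be the symbols read in the
successive steps. Define
\[
 u(x_1,\dots,x_N)=\Out\Bigl(M_{\sigma_\ell}\bigl(\dots
 M_{\sigma_1}(\In(x_{h_0}),x_{h_1})\dots,x_{h_\ell}\bigr)\Bigr).
\]

Take $J=\{0,1,\dots,N+1\}$. By Lemma~\ref{lemSimulation}, we have
$u(y_1,\dots,y_N)=\Out(\langle C\rangle)$, where $C$ is the final
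configuration. In $C$, each cell of $[N]$ is either nonblank or under the head,
so $\Out(\langle C\rangle)$ equals $\sH$ on $[N]$. The cells $0$ and $N+1$ are
blank, so there it equals $y_{h_\ell}(0)=\sR$ and $y_{h_\ell}(N+1)=\sL$,
respectively.

As $i$ runs through $J$, the tuple $(y_1(i),\dots,y_N(i))$ runs through exactly
the tuples in the statement. It is constantly $\sR$ for $i=0$ and constantly
$\sL$ for $i=N+1$. The lemma follows.
\end{proof}

We write $S[x;x_1,\dots,x_m]$ for $S(\dots S(S(x,x_1),x_2)\dots,x_m)$. When
$m=0$, this is just $x$.

\begin{lem}\label{lemCompress}
For every $m$ there are $m'<N$ and terms $u_1,\dots,u_{m'}$ in the variables
$x_1,\dots,x_m$ such that in $\algA$
\[
 S[x;x_1,\dots,x_m]\neq\bot\ \Rightarrow\
 S[x;x_1,\dots,x_m]=S[x;u_1,\dots,u_{m'}].
\]
\end{lem}
\begin{proof}
For $m<N$ there is nothing to prove. Let $m\geq N$ and suppose that
$S[x;x_1,\dots,x_m]\neq\bot$. Then $S[x;x_1,\dots,x_N]\neq\bot$ as well. So $x$
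is a signal, and during the first $N$ steps one of three things happens:
\begin{itemize}
\item it stays early and reads only $\sL$,
\item it stays late and reads only $\sR$, or
\item it turns from early to late while reading a word
 $\sL^{i-1}\sH\,\sR^{N-i}$.
\end{itemize}
In each case Lemma~\ref{lemTerm} gives
$S[x;x_1,\dots,x_N]=S(x,u(x_1,\dots,x_N))$. We can thus replace the first $N$
parameters by one. Since $N\geq2$, we finish by induction on $m$.
\end{proof}

Call a wire \emph{short} if it has the form
$x\mapsto G(v,v',S[x;w_1,\dots,w_m])$ with $m<N$. Lemma~\ref{lemCompress} says
nothing about the inputs that a wire sends to $\bot$. A single guard takes care
of those.

\begin{prop}\label{propShort}
Let $W$ be a wire of $\algB\in\V_T$ and let $a\in B$. Then there is a short
wire $W'$ such that $W'(x)=W(x)$ for all $x\sim a$.
\end{prop}
\begin{proof}
Deleting all guards from $W$ leaves a wire $x\mapsto S[x;x_1,\dots,x_m]$. Take
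the terms from Lemma~\ref{lemCompress} and put
\[
 W_1(x)=S[x;u_1,\dots,u_{m'}],\qquad W'(x)=G(W(a),W_1(a),W_1(x)).
\]
Then $W'$ is a short wire. By Lemma~\ref{lemTransfer}, with $a$, $x$ and the
parameters of $W$ regarded as variables, it is enough to verify the implication
$x\sim a\Rightarrow W'(x)=W(x)$ in $\algA$.

In $\algA$, each guard either does nothing or produces $\bot$, and a wire never
leaves $\bot$. So Lemma~\ref{lemCompress} gives $W(x)=W_1(x)$ whenever
$W(x)\neq\bot$.

Let $x\sim a$, so that $W(x)\sim W(a)$. If $W(a)\neq\bot$, then also
$W(x)\neq\bot$. Hence $W(a)=W_1(a)$ and $W'(x)=W_1(x)=W(x)$. Now suppose that
$W(a)=\bot$, so that $W(x)=\bot$. If $W_1(a)\neq\bot$, the guard in $W'$ gives
$W'(x)=\bot$. If $W_1(a)=\bot$, then $W_1(x)=\bot$, and again $W'(x)=\bot$.
\end{proof}

\section{Long computations need long translations}\label{secLong}

In this section $T$ is arbitrary, and we fix an integer $n$ with
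$1\leq n<N(T)$. We will find a finite subdirectly irreducible member of $\V_T$
in which a critical pair cannot be reached by translations of depth less than
$n$.

Take $J=[n]$. Let $a,b,c,d\in A^n$ be the constant vectors with the values
$(\circ,1)$, $(\circ,0)$, $(\bullet,1)$ and $(\bullet,0)$, respectively. Let
$\algB_n$ be the subalgebra of $\algA^n$ generated by $a$, $b$ and the
staircase vectors $y_1,\dots,y_n$. We have
\[
 c=S[a;y_1,\dots,y_n],\qquad d=S[b;y_1,\dots,y_n],
\]
so $c,d\in B_n$ and $(c,d)\in\Cg(a,b)$. The relation $\sim$ on $\algB_n$ is
computed coordinatewise.

\begin{lem}\label{lemLetters}
The only vectors of letters in $B_n$ are $y_1,\dots,y_n$.
\end{lem}
\begin{proof}
Call a configuration \emph{legal} if $T$ reaches it from an initial
configuration with the head staying in $[n]$ at all times. Since $n<N(T)$, no
legal configuration has the state $\qh$. Let $U\subseteq A^n$ consist of
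\begin{itemize}
\item all vectors that are not full,
\item all vectors in $X^n$,
\item the vectors $y_1,\dots,y_n$, and
\item the codes of all legal configurations.
\end{itemize}
The set $U$ contains the generators of $\algB_n$, so it suffices to show that
$U$ is closed under all operations. Apply an operation to members of $U$, and
assume that the result $z$ is full.

If the operation is $G$, then $z$ equals the third argument. If it is $E$,
$\wedge$ or $D$, then $z$ is $\sim$-related to the first argument, which is
therefore full. Either that argument lies in $X^n$, and then so does $z$, or it
contains no signals and equals $z$. If the operation is $S$, then $z\in X^n$.

If the operation is $\In$, its argument is a vector of letters in $U$, and so
is some $y_h$. If it is $M_\sigma$, its arguments are the code of a legal
configuration and some $y_j$. In both cases $z$ is the code of a legal
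configuration by Lemma~\ref{lemSimulation}. The operation cannot be $\Out$,
since its argument would be the code of a legal configuration with the state
$\qh$.
\end{proof}

\begin{lem}\label{lemSlow}
Let $t$ be a translation of $\algB_n$ of depth $m$.
\begin{enumerate}
\item If $t(a)\neq t(b)$ and $t(a)\sim c$, then $m\geq n$.
\item If $t(c)\neq t(d)$ and $t(c)$ is full, then $t(c)\sim c$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $t=f_m\circ\dots\circ f_1$, where the $f_i$ are basic translations. In
both parts, $t$ separates two $\sim$-related vectors of signals and maps them
to full vectors. By Observation~\ref{obsDead}, all $f_i$ are live and all
intermediate vectors are full.

Consider a live translation that maps some $z\in X^n$ to a full vector. If it
comes from $G$, $\wedge$ or $D$, its result is $\sim$-related to $z$. Otherwise
it is $S(\cdot,y)$ for a vector of letters $y$, and $y=y_j$ for some $j$ by
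Lemma~\ref{lemLetters}. It then turns the $j$-th coordinate from early to late
and changes no other phase.

So all intermediate vectors lie in $X^n$, late coordinates stay late, and each
$f_i$ creates at most one new late coordinate. Both parts follow, because $a$
has no late coordinates and $c$ has $n$ of them.
\end{proof}

We now pass to a subdirectly irreducible quotient. Let $\theta_0$ consist of
the pairs $(z,z')\in B_n^2$ such that either $z=z'$, or $z\sim z'$ and $z$ is
not full. Vectors related by $\sim$ have $\bot$ in the same coordinates, so
$\theta_0$ is an equivalence. By Observation~\ref{obsDead}, it is a congruence.
It does not contain $(c,d)$.

Choose a congruence $\theta\supseteq\theta_0$ that is maximal subject to
$(c,d)\notin\theta$, and put $\algC_n=\algB_n/\theta$. We write $\bar z$ for
the $\theta$-class of $z$. By maximality, $\algC_n$ is subdirectly irreducible
and $(\bar c,\bar d)$ is a critical pair. Also $\bar a\neq\bar b$, because
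$(c,d)\in\Cg(a,b)$.

\begin{prop}\label{propDeep}
In $\algC_n$, the intersection $\Cg_{n-1}(\bar a,\bar b)\cap\Cg(\bar c,\bar d)$
is the equality relation. In particular, the critical depth of $\V_T$ is at
least $n$.
\end{prop}
\begin{proof}
We first show that $\theta\subseteq{\sim}$. Suppose that $(u,v)\in\theta$ and
$u\not\sim v$. Then $G(u,v,c)$ and $G(u,v,d)$ are $\sim$-related and are not
full, so they are $\theta_0$-related. Modulo $\theta$ we get
\[
 c=G(u,u,c)\equiv G(u,v,c)\equiv G(u,v,d)\equiv G(u,u,d)=d,
\]
which contradicts the choice of $\theta$.

Now let $(\bar z,\bar z')$ be a pair of distinct elements in the intersection.
Every translation of $\algC_n$ lifts to a translation of $\algB_n$ of the same
depth.

Since $(\bar z,\bar z')\in\Cg(\bar c,\bar d)$, the element $\bar z$ is an end
of a link with two different ends. That is, there is a translation $t$ of
$\algB_n$ such that $(t(c),t(d))\notin\theta$ and $z$ is $\theta$-related to
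$t(c)$ or to $t(d)$. As $t(c)\sim t(d)$ and $\theta_0\subseteq\theta$, the
vector $t(c)$ is full. Lemma~\ref{lemSlow}(2) now gives $z\sim t(c)\sim c$.

In the same way, $(\bar z,\bar z')\in\Cg_{n-1}(\bar a,\bar b)$ gives a
translation $t'$ of depth less than $n$ such that $t'(a)\neq t'(b)$ and $z$ is
$\theta$-related to $t'(a)$ or to $t'(b)$. Then $t'(a)\sim z\sim c$,
contradicting Lemma~\ref{lemSlow}(1).

This proves the first statement. It implies that the critical pair
$(\bar c,\bar d)$ does not lie in $\Cg_{n-1}(\bar a,\bar b)$, which proves the
second.
\end{proof}

\section{From halting to definable principal congruences}\label{secFinale}

All parts of the main theorem are now in place.

\begin{thm*}[Theorem~\ref{thmMain} restated]
From a machine $T$ one can compute an algebra $\algA_T$ with $9|Q|+8$ elements,
in a signature independent of $T$, such that $\V_T=\V(\algA_T)$ is
$4$-permutable, has a semilattice operation, and satisfies the following.
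\begin{enumerate}
\item If $T$ halts, then $\V_T$ has DPC. Its Maltsev depth and its critical
 depth both lie between $N(T)-1$ and $N(T)+2$.
\item If $T$ does not halt, then $\V_T$ has infinite critical depth, and hence
 does not have DPC. Moreover, the class of its subdirectly irreducible members
 is not closed under ultraproducts.
\end{enumerate}
\end{thm*}
\begin{proof}
The algebra was constructed in Section~\ref{secAlgebra}.
Observation~\ref{obsMaltsev} gives the semilattice operation and
$4$-permutability.

Assume that $T$ halts and let $N=N(T)$. Take any $\algB\in\V_T$ and
$a,b,c,d\in B$, and put $k(x)=G(a,b,x)$. By Propositions~\ref{propOutside},
\ref{propInside} and~\ref{propShort}, we have $(c,d)\in\Cg(a,b)$ if and only if
either $k(c)=k(d)$, or there is a short wire $W$ such that $e=W(k(a))$ and
$e'=W(k(b))$ satisfy
\[
 k(c)\sim k(d)\sim e\quad\text{and}\quad D(e,e',k(c))=D(e,e',k(d)).
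\]
A short wire has one of $N$ shapes and at most $N+1$ parameters. This condition
is therefore a first-order formula in $a,b,c,d$ that does not depend on
$\algB$. Hence $\V_T$ has DPC.

The same description bounds the Maltsev depth. The translation
$x\mapsto G(a,x,c)$ maps $a$ to $c$ and $b$ to $k(c)$, and a similar one links
$d$ to $k(d)$. If $k(c)\neq k(d)$, then the translation
$x\mapsto D(e,W(k(x)),k(c))$ has depth at most $N+2$. By~\eqref{eqDisc} it maps
$a$ to $k(c)$, and it maps $b$ to $D(e,e',k(c))$. A similar translation links
$k(d)$ to the same element. So the Maltsev depth is at most $N+2$. The critical
depth is at most the Maltsev depth, and it is at least $N-1$ by
Proposition~\ref{propDeep}.

Now assume that $T$ does not halt. Then Proposition~\ref{propDeep} applies to
every $n$, so the critical depth is infinite. By
Observation~\ref{obsImplications}, $\V_T$ does not have DPC.

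Finally, let $\algC$ be an ultraproduct of the algebras $\algC_n$ over a
nonprincipal ultrafilter. Let $a^*,b^*,c^*,d^*\in C$ be represented by the
elements $\bar a,\bar b,\bar c,\bar d$ of the factors. Then $a^*\neq b^*$ and
$c^*\neq d^*$. Suppose that a pair of distinct elements lies in both
$\Cg(a^*,b^*)$ and $\Cg(c^*,d^*)$. This is witnessed by two chains of fixed
shapes. By \L o\'s's theorem, chains of the same shapes join a pair of distinct
elements in $\algC_n$ for infinitely many $n$. For large $n$ this contradicts
Proposition~\ref{propDeep}. So $\algC$ is not subdirectly irreducible.
\end{proof}

\begin{cor}\label{corUndecidable}
The set of finite algebras $\algA$ such that $\V(\algA)$ has DPC is
$\Sigma_1$-complete. Hardness holds already for algebras in the signature of
$\algA_T$ that have a semilattice operation and generate a $4$-permutable
variety.
\end{cor}
\begin{proof}
Hardness is Theorem~\ref{thmMain}. Membership in $\Sigma_1$ is a standard
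argument, which we include for completeness. It suffices to show that one can
decide whether a given congruence formula $\pi$ defines principal congruences
in $\V(\algA)$, since we can then try all such formulas.

The formula $\pi$ works if and only if, in every member of the variety, each
relation $\pi(\cdot,\cdot,a,b)$ is an equivalence that contains $(a,b)$ and is
preserved by the basic translations. As $\pi$ is existential, this amounts to
finitely many sentences $\forall x_1\dots x_m\,\exists\bar z\,\varphi$ with
$\varphi$ quantifier-free. If such a sentence fails in an algebra, then it
fails in an $m$-generated subalgebra. The $m$-generated members of $\V(\algA)$
are the quotients of its free algebra on $m$ generators. This free algebra is a
computable subalgebra of $\algA^{A^m}$, so we can check all of them.
\end{proof}

\section{Conclusions}

Theorem~\ref{thmMain} shows that the known descriptions of DPC for groups and
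for congruence distributive varieties have no effective counterpart for all
finite algebras. Because the two cases of the theorem are far apart, it applies
to more than DPC. Every property of varieties that follows from DPC and implies
finite critical depth is undecidable for finitely generated $4$-permutable
varieties with a semilattice operation. By Observation~\ref{obsImplications},
this includes definable principal subcongruences and finite Maltsev depth. We
thus obtain the corresponding results
of~\cite{moore,nurakunov-stronkowski} within this smaller class.

It is likewise undecidable whether the subdirectly irreducible members of such
a variety form an axiomatizable class. Under DPC they do, since ``there is a
critical pair'' is then a first-order sentence, while an axiomatizable class is
closed under ultraproducts.

The theorem also has a quantitative side. Suppose that a computable function of
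$|A|$ bounded the Maltsev depth of all varieties $\V(\algA)$ with DPC in our
fixed signature. It would then bound the space used by a halting machine in
terms of the number of its states, which is impossible.

For the statements about depth, the number $4$ cannot be lowered while keeping
the semilattice operation. A $3$-permutable variety is congruence modular, and
a congruence modular variety with a semilattice operation is congruence
distributive. Finitely generated congruence distributive varieties always have
finite Maltsev depth~\cite{baker-wang-approximate}. Without the semilattice
operation, the modular case remains open.

\begin{prob}
Is DPC decidable for finite algebras that generate congruence modular
varieties? Is it decidable for finite algebras with a Maltsev term?
\end{prob}

Our lower bound rests on the fact that a full vector cannot be assembled from
vectors that are not full, and a Maltsev operation would destroy this. We also
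rely on operations that are not idempotent, which leaves a second question.

\begin{prob}
Is DPC decidable for varieties generated by finite idempotent algebras?
\end{prob}

\end{document}
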